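\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal dimension functions]{Optimal dimension functions for Kakeya sets and zero dimensional Furstenberg sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Furstenberg sets, Kakeya sets, Hausdorff measure, dimension function}
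\subjclass{Primary 28A78, 28A80}

\begin{document}

\begin{abstract}
A planar set is an $F_\h$-set if in every direction some line meets it in positive $\HH{\h}$-measure. Molter and Rela proved that such sets have positive measure for dimension functions lying a definite step below $\h^2$ or $\h\sqrt{\cdot}$. We show that no step below $\h\sqrt{\cdot}$ is needed when $\int_0\h(x)\,dx/(x\log\frac1x)$ converges, and that otherwise there are $F_\h$-sets of dimension zero. For $\h(x)=\log^{-\theta}(\frac1x)$ we prove positivity for $\h^{3/2}\sqrt{\cdot}$, which is optimal up to a constant factor. At the other endpoint, every planar Kakeya set has positive $\HH{h}$-measure if and only if $\int_0x\,dx/h(x)$ converges. This closes the gap left by Keich.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of planar Furstenberg sets, measured with general Hausdorff measures. We determine exactly which of these measures must be positive at the two ends of the problem: for sets containing a segment in each direction, and for sets whose traces on lines have logarithmic size.

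Given $\alpha\in(0,1]$, a set $E\subset\R^2$ is an \emph{$F_\alpha$-set} if in every direction some line meets $E$ in Hausdorff dimension at least $\alpha$. Wolff \cite{Wo} gave the lower bound $\max\{2\alpha,\alpha+\frac12\}$ for $\dim E$, and examples of dimension at most $\frac{1+3\alpha}2$. Ren and Wang \cite{RW}, building on work of Orponen and Shmerkin \cite{OS}, proved that the examples are extremal:
\begin{equation}\label{eq:RW}
\dim E\ge\frac{1+3\alpha}{2}\qquad\text{for every $F_\alpha$-set $E$.}
\end{equation}
This says nothing about the measure at the critical dimension, or about $\alpha=0$. Both questions need a finer scale than the powers.

\begin{definition}
A \emph{dimension function} is a non-decreasing, right continuous function $h:[0,\infty)\to[0,\infty)$ vanishing only at $0$. We write $\HH{h}$ for the associated Hausdorff measure. Following \cite{MR1}, a set $E\subset\R^2$ is an \emph{$F_\h$-set} if in every direction there is a line $\ell$ with $\HH{\h}(E\cap\ell)>0$. When $\h(x)=x^\alpha$ we speak of $F_\alpha^+$-sets.
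\end{definition}

\begin{remark}\label{rem:norm}
Replacing $h(x)$ by $\inf_{0<y\le x}(x/y)^dh(y)$ changes $\HH{h}$ on $\R^d$ by a bounded factor, as one sees by subdividing cubes. If this infimum vanishes, so does the measure. We therefore assume throughout, without loss of generality, that $\h(x)/x$ is non-increasing.
\end{remark}

Molter and Rela \cite{MR1} extended Wolff's two lower bounds to this setting. For doubling $\h$ and an $F_\h$-set $E$ they proved
\begin{align}
\HH{h}(E)&>0&&\text{if }\ \sum_k\Big(k\,\frac{\h^2}{h}(2^{-k})\Big)^{1/2}<\infty,\label{eq:MR1}\\
\HH{h\sqrt{\cdot}}(E)&>0&&\text{if }\ \h(x)\lesssim x^\alpha\ \text{ and }\ \sum_k\Big(\frac{\h}{h}(2^{-k})\Big)^{\frac{2\alpha}{2\alpha+1}}<\infty.\label{eq:MR2}
\end{align}
They also considered the zero dimensional functions
\[
\h_\theta(x)=\log^{-\theta}(1/x),\qquad\theta>0,
\]
which we extend concavely away from the origin. They showed that $F_{\h_\theta}$-sets have dimension at least $\frac12$, and in \cite{MR2} that this value is attained. Their examples suggest $\h^{3/2}\sqrt{\cdot}$ as the critical function; see the survey \cite{Re}.

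For Kakeya sets, which are compact sets containing a unit segment in each direction, more is known. Keich \cite{Ke} proved that they have positive measure for $x^2\log\frac1x(\log\log\frac1x)^{2+\e}$, and constructed one of finite measure for $x^2\log\frac1x$. He left open whether the latter measure can vanish. Chen, Yan and Zhong \cite{CYZ} studied a special family of examples, and record as unknown whether any iterated logarithm is needed.

We prove the following three statements.

\smallskip
\noindent\textbf{(A)} Let $h(x)/x^2$ be non-increasing. Every Kakeya set has positive $\HH{h}$-measure if and only if
\begin{equation}\label{eq:kak}
\int_0^1\frac{x\,dx}{h(x)}<\infty .
\end{equation}
Thus the critical power of $\log\log\frac1x$ is $1$, and at this power the measure can be zero (Theorem \ref{thm:kak}).

\smallskip
\noindent\textbf{(B)} If
\begin{equation}\label{eq:dini}
\int_0^{1/2}\frac{\h(x)\,dx}{x\log\frac1x}<\infty,
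\end{equation}
then every $F_\h$-set has positive $\HH{\h\sqrt{\cdot}}$-measure. If \eqref{eq:dini} fails, some $F_\h$-set has dimension zero (Theorems \ref{thm:sqrt} and \ref{thm:zero}).

\smallskip
\noindent\textbf{(C)} Every $F_{\h_\theta}$-set has positive $\HH{h}$-measure if and only if
\[
\liminf_{x\to0}\frac{h(x)}{\sqrt{x}\,\h_\theta(x)^{3/2}}>0
\]
(Theorems \ref{thm:log} and \ref{thm:upper}).

\smallskip
Statement (B) removes the summability condition from \eqref{eq:MR2} and replaces its power condition by the optimal one. Together with \eqref{eq:RW} it gives the infimum of the dimensions of $F_\h$-sets for every $\h$ (Corollary \ref{cor:dim}). Statement (C) is the analogue of \eqref{eq:RW} for logarithmic functions, with no loss at all.

One case remains open. For $\h(x)=x^\alpha$ with $0<\alpha<1$ we do not improve on the lower bound \eqref{eq:RW}. We show only that positivity for $x^{(1+3\alpha)/2}$, if true, would be best possible.

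Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:h2} treats the $\h^2$ bound and Kakeya sets, Section \ref{sec:sqrt} the $\h\sqrt{\cdot}$ bound, and Section \ref{sec:log} the $\h^{3/2}\sqrt{\cdot}$ bound. The small sets needed for (B) and (C) are built in Section \ref{sec:small}.

\section{Notation and preliminary lemmas}\label{sec:prelim}

Logarithms are in base $2$. We write $X\lesssim Y$ for $X\le CY$. Constants may depend on $\h$ and on the number $\Lambda$ below. Lebesgue measure is $|\cdot|$, cardinality is $\#$, and $\|\pi\|$ is the total mass of a measure $\pi$. Distances are taken in the supremum norm.

We identify $(s,b)\in[0,1)^2$ with the line $y=sx+b$. A \emph{strip} is a set $I\times\R$ with $I$ an interval, and its width is $|I|$. A \emph{square} is a half-open dyadic square $B$ of the $(x,y)$-plane, and $r_B$ is its side.

\begin{definition}
A \emph{configuration} consists of a finite family $\B$ of disjoint squares in $[0,1)\times[0,2)$, a Borel set $\Omega\subset[0,1)$, and, for each $s\in\Omega$, a line $\ell_s\in[0,1)^2$ of slope $s$ and a probability measure $\nu_s$ on $\ell_s\cap\bigcup\B$. These are Borel functions of $s$, and for every interval $I$
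\begin{equation}\label{eq:frost}
\nu_s(I\times\R)\le\Lambda\h(|I|).
\end{equation}
A \emph{pair} is $(s,B)\in\Omega\times\B$ with $\ell_s\cap B\ne\emptyset$. The \emph{mass} of a Borel set $\A$ of pairs is
\[
\m(\A)=\int_\Omega\sum_{B:(s,B)\in\A}\nu_s(B)\,ds.
\]
The set of all pairs has mass $|\Omega|$.
\end{definition}

All our lower bounds start from the next lemma. It needs no measurability assumption.

\begin{lemma}\label{lem:conf}
Let $E$ be an $F_\h$-set with $\HH{h}(E)=0$. There is $\Lambda$ such that for every $\e>0$ there is a configuration with $|\Omega|\ge1/\Lambda$, all $r_B\le\e$, and $\sum_{B\in\B}h(r_B)\le\e$.
\end{lemma}

\begin{proof}
A set has positive $\HH{\h}$-measure exactly when it has positive content $\HH{\h}_\infty$. By countable subadditivity, after translating $E$, there are $c>0$ and $\Omega_0\subset(0,1)$ of outer measure greater than $c$ with the following property. Each $s\in\Omega_0$ is the slope of a line $\ell=(s,b)\in[0,1)^2$ with $\HH{\h}_\infty(E\cap\ell\cap\{0<x<1\})>c$.

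A set of diameter $d>0$ has a neighbourhood covered by boundedly many squares of side at most $d$. Hence there is a family of squares with $r_B\le\e$ and $\sum h(r_B)\le\e$ such that $E$ lies in the open set $U$ of points having a neighbourhood covered by finitely many of them.

For $s\in\Omega_0$, Frostman's lemma \cite[Ch.~II]{Ca} gives a probability measure with compact support in $\ell\cap U\cap\{0<x<1\}$ that satisfies \eqref{eq:frost} with $\Lambda$ comparable to $1/c$. Move it vertically onto the lines $(s',b)$, for $s'$ in an open interval around $s$ so short that all these measures live on one compact subset of $U$. Finitely many such intervals have a union $\Omega$ of measure greater than $c$. For each point of $\Omega$, use the first interval containing it. The resulting measures are carried by finitely many of the squares, and we keep the maximal ones.
\end{proof}

Our examples will have lines of every slope in $[0,1]$; four congruent copies then give all directions. They rely on two facts.

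\begin{lemma}\label{lem:sweep}
Let $\eta_k\ge0$ and $\sum\eta_k=\infty$. There are $t_k\in[0,1]$ with $|t_{k+1}-t_k|\le\eta_k$ such that every $x\in[0,1]$ satisfies $|x-t_k|\le\eta_k$ for infinitely many $k$ with $\eta_k>0$.
\end{lemma}

\begin{proof}
Take $t_k=\operatorname{dist}(\eta_1+\dots+\eta_{k-1},2\Z)$.
\end{proof}

\begin{theorem}[Mass Transference Principle, {\cite[Theorem 2]{BV}}]\label{thm:mtp}
Let $t_j\in\R$ and $0<r_j\to0$. Suppose almost every point $x$ of an interval $I$ satisfies $|x-t_j|\le\h(r_j)$ for infinitely many $j$. Then the set of $x\in I$ with $|x-t_j|\le r_j$ for infinitely many $j$ has positive $\HH{\h}$-measure.
\end{theorem}

The theorem is stated in \cite{BV} for $I=\R$. The local form follows by adding translates.

\section{The \texorpdfstring{$\h\to\h^2$}{h-squared} bound and Kakeya sets}\label{sec:h2}

We first weaken the hypothesis of \eqref{eq:MR1}, and then show that the new hypothesis is necessary when $\h(x)=x$.

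\begin{theorem}\label{thm:h2}
Let $a_j=\max\{\h^2(2^{-k})/h(2^{-k}):2^{j-1}<k\le2^j\}$. If $\sum_j2^ja_j<\infty$, then $\HH{h}(E)=\infty$ for every $F_\h$-set $E$.
\end{theorem}

The hypothesis of \eqref{eq:MR1} implies the stronger condition $\sum_j(2^ja_j)^{1/2}<\infty$. As in \cite{Ke,MR1}, the tool is the maximal inequality
\begin{equation}\label{eq:max}
\|f_\delta^*\|_{L^2(\mathbb S^1)}^2\lesssim\log(1/\delta)\|f\|_2^2,
\end{equation}
where $f^*_\delta(e)$ is the supremum of the averages of $|f|$ over $1\times\delta$ rectangles of direction $e$ (see \cite{Wo}).

\begin{proof}
The hypothesis persists when $h$ is multiplied by an increasing function tending to $0$ slowly enough at the origin. So it suffices to prove $\HH{h}(E)>0$. Suppose otherwise and take a configuration from Lemma \ref{lem:conf}. Put $\B^j=\{B\in\B:2^{j-1}<\log(1/r_B)\le2^j\}$, $\delta=2^{-2^j}$, and
\[
f=\max_{B\in\B^j}\frac{\h(r_B)}{r_B}\chi_{5B},\qquad\text{so that}\qquad\|f\|_2^2\le25a_j\sum_{B\in\B^j}h(r_B).
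\]
Consider the projections to the $x$-axis of the squares of $\B^j$ that meet $\ell_s$. The maximal ones are disjoint. Above the projection of $B$, the vertical $\delta$-neighbourhood of $\ell_s$ lies in $5B$. By \eqref{eq:frost}, $\nu_s(\bigcup\B^j)\lesssim f_\delta^*(e_s)$, where $e_s$ is the direction of $\ell_s$. Integrating in $s$ and using \eqref{eq:max} and Cauchy--Schwarz,
\[
\frac1\Lambda\le|\Omega|\lesssim\sum_j\Big(2^ja_j\sum_{B\in\B^j}h(r_B)\Big)^{1/2}\le\Big(\e\sum_j2^ja_j\Big)^{1/2}.
\]
This fails for small $\e$.
\end{proof}

\begin{theorem}\label{thm:kak}
Let $h(x)/x^2$ be non-increasing. If \eqref{eq:kak} holds, every $F_1^+$-set has infinite $\HH{h}$-measure. If it fails, some Kakeya set has zero $\HH{h}$-measure.
\end{theorem}

The example below has the form of the Perron tree used in \cite{Ke}. Its pivots $t_k$ sweep the unit interval repeatedly, as in Sawyer's construction \cite{Saw}. What is new is the choice of their speed.

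\begin{proof}
The function $g(t)=4^th(2^{-t})$ is non-decreasing, and \eqref{eq:kak} says that $\sum_k1/g(k)<\infty$. By Cauchy condensation, this is the hypothesis of Theorem \ref{thm:h2} for $\h(x)=x$.

Suppose the series diverges. Put $c_k=1/g(2k)$ and $\eta_k=c_k/(c_1+\dots+c_k)$. Then $\eta_k$ is non-increasing and, by the Abel--Dini theorem,
\[
\sum_k\eta_k=\infty,\qquad\sum_k\eta_k^2g(2k)=\sum_k\frac{c_k}{(c_1+\dots+c_k)^2}<\infty.
\]
Call $k$ \emph{good} if $\eta_k\ge2^{-k}$. Apply Lemma \ref{lem:sweep} after replacing the other $\eta_k$ by $0$. Let $E$ be the union of the segments
\[
y=\sum_{k\ge1}\omega_k2^{-k}(x-t_k),\qquad0\le x\le1,\quad\omega\in\{0,1\}^{\mathbb N}.
\]
It is compact, and every slope in $[0,1]$ occurs.

If $|x-t_k|\le\eta_k$, the terms after the $k$-th contribute at most
\[
\sum_{i>k}2^{-i}(1+i-k)\eta_k=3\cdot2^{-k}\eta_k.
\]
So the part $E_k$ of $E$ above these $x$ lies within $3\cdot2^{-k}\eta_k$ of $2^k$ segments of length $\lesssim\eta_k$. It is covered by $\lesssim4^k$ sets of diameter $2^{-k}\eta_k$. For good $k$ we have $4^kh(2^{-k}\eta_k)\le\eta_k^2g(2k)$, which is summable. Each point of $E$ lies in $E_k$ for infinitely many good $k$. Hence $\HH{h}(E)=0$.
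\end{proof}

An \emph{exact dimension function} for a class of sets is one giving positive measure to all members and finite measure to some member \cite{MR1}. By Remark \ref{rem:norm} we obtain the following.

\begin{corollary}
The class of planar Kakeya sets has no exact dimension function. All Kakeya sets have positive measure for $x^2\log\frac1x(\log\log\frac1x)^\beta$ if and only if $\beta>1$.
\end{corollary}

\section{The \texorpdfstring{$\h\to\h\sqrt{\cdot}$}{h-sqrt} bound}\label{sec:sqrt}

In this section we prove the positive half of (B).

\begin{theorem}\label{thm:sqrt}
If $\h$ satisfies \eqref{eq:dini}, then $\HH{\h\sqrt{\cdot}}(E)>0$ for every $F_\h$-set $E$.
\end{theorem}

The argument of \cite{Wo,MR1} selects one scale and uses that two distant squares determine a direction. Selecting the scale is what causes the loss in \eqref{eq:MR2}. We use the same geometric fact, but pass through the scales in order, and keep for each square a list of candidates for the slope of its line. These lists are related to the thin tubes of \cite{OSW} and to the descriptions of lines in \cite{LS}.

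\begin{definition}
A \emph{code} for a set $\A$ of pairs assigns to each slope $s$ occurring in $\A$ a Borel set $T(s)\subset[0,1)$ containing $s$. The assignment is Borel and takes finitely many values. The \emph{list} of a square $B$ is $\T(B)=\{T(s):(s,B)\in\A\}$. The \emph{cost} of the code is $\max_B\sum_{T\in\T(B)}|T|^{1/2}$.
\end{definition}

If every square has a short list of slopes, then a typical slope has a short list of squares. This produces new lists whose normalized cost is about the square of the old one. Iteration gives the next proposition, in which
\[
D(r)=\int_0^r\frac{\h(x)\,dx}{x\log\frac1x}.
\]

\begin{proposition}\label{prop:square}
In a configuration, let $\A\subset\Omega'\times\B'$ have a code of cost at most $\gamma$. Put $\kappa=\sum_{B\in\B'}\h(r_B)\sqrt{r_B}$. If $w\ge|\Omega'|$ and $\gamma\kappa\le\e w$, with $\e$ smaller than an absolute constant, then
\[
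\m(\A)\lesssim wD(\e^{1/12}).
\]
\end{proposition}

\begin{proof}
Put $\lambda=\e^{1/8}$. We find $\A'\subset\A$ with a code of cost at most $\gamma\e^{1/2}$, such that $\m(\A\setminus\A')\lesssim w\h(\lambda)$ and every slope occurring in $\A$ loses at least one square. The step can then be repeated with $\e^{3/2}$ in place of $\e$. Since $\B'$ is finite, eventually no pair is left. Therefore
\[
\m(\A)\lesssim w\sum_{j\ge0}\h\big(\e^{(3/2)^j/8}\big)\lesssim wD(\e^{1/12}).
\]

Order $\B'$ by non-increasing side. Select each $B$ independently with probability $p_B=\min\{1,\h(r_B)/\lambda\}$. Let $B(s)$ be the first selected square with $(s,B(s))\in\A$. Call $(s,B)\in\A$ \emph{skipped} if $B$ precedes $B(s)$, or if $B(s)$ does not exist. A square with $p_B=1$ is never skipped, and the others satisfy $\nu_s(B)\le\Lambda\lambda p_B$. So the expected $\nu_s$-measure of the skipped squares is at most
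\[
\Lambda\lambda\sum_Bp_B\prod_{\tilde B\text{ before }B}(1-p_{\tilde B})\le\Lambda\lambda,
\]
where $B$ and $\tilde B$ run over the squares paired with $s$ in $\A$. By Markov's inequality we can fix a selection $\B^*$ for which the skipped pairs have mass at most $3\Lambda\lambda w$ and $\sum_{B\in\B^*}\sqrt{r_B}\le3\kappa/\lambda$.

For each value $T$ of the code, let $\sigma(T)$ be the sum of $\sqrt{r_B}$ over the $B\in\B^*$ with $T\in\T(B)$. Then
\[
\sum_T|T|^{1/2}\sigma(T)\le3\gamma\kappa/\lambda\le3\e w/\lambda.
\]
Call $T$ \emph{good} if $\sigma(T)\le3\e\lambda^{-2}|T|^{1/2}$. The other $T$ have total measure at most $\lambda w$. If $T(s)$ is good and $B(s)$ exists, then $r_{B(s)}\le\sigma(T(s))^2\le\lambda$.

Let $\A'$ consist of the $(s,B')\in\A$ such that $T(s)$ is good, $B'$ comes after $B(s)$, and the horizontal distance from $B'$ to $B(s)$ is at least $\lambda$. When $T(s)$ is good, the square $B(s)$ and the later squares closer than this lie in a strip of width $5\lambda$. Since $\lambda\lesssim\h(\lambda)$, we get $\m(\A\setminus\A')\lesssim w\h(\lambda)$.

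Let $T'(s)$ be the dyadic interval of length $r_{B(s)}$ containing $s$. Fix $B'$. If $(s,B')\in\A'$, then $T=T(s)$ is a good member of $\T(B')$, and $B=B(s)$ is counted in $\sigma(T)$. Moreover $\ell_s$ meets both $B$ and $B'$, and $r_{B'}\le r_B$. This confines $s$ to an interval of length $\lesssim r_B/\lambda$, leaving $\lesssim1/\lambda$ choices for $T'(s)$. The cost of $T'$ is thus at most
\[
\frac C\lambda\max_{B'}\sum_{T\in\T(B')\text{ good}}\sigma(T)\le3C\gamma\e\lambda^{-3}\le\gamma\e^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Otherwise Lemma \ref{lem:conf} gives configurations with $\kappa\le\e$ for every $\e>0$. The constant code $T(s)=[0,1)$ has cost $1$. With $w=1$, Proposition \ref{prop:square} gives $1/\Lambda\le|\Omega|\lesssim D(\e^{1/12})$, and the right side tends to $0$.
\end{proof}

\section{The \texorpdfstring{$\h\to\h^{3/2}\sqrt{\cdot}$}{three-halves} bound}\label{sec:log}

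Throughout this section $\h=\h_\theta$ and $h=\h^{3/2}\sqrt{\cdot}$.

\begin{theorem}\label{thm:log}
Every $F_{\h_\theta}$-set $E$ satisfies $\HH{h}(E)>0$.
\end{theorem}

We first work at a single scale $2^{-k}$. A crossing number argument gains a factor $u^{\theta/2}$ from each stretch of $u$ dyadic scales on which the family of lines does not branch. This is Sz\'ekely's method \cite{Sz}, which Fu, Gan and Ren \cite{FGR} applied to tubes under spacing hypotheses. We have no such hypotheses, so we prove that the stretches exist, using an inverse sumset theorem in the spirit of \cite{Bo,Ho}. The resulting estimate provides a cheap code, and Proposition \ref{prop:square} then handles coverings with many scales.

Let $k=L^2$ with $L$ a large integer; $o(1)$ refers to $k\to\infty$. Let
\[
1\le A\le\log^{2/3}k,\qquad\eta=A^{-\theta},\qquad\rho=2^{-C_0A}.
\]
The constant $C_0$ is so large that $\rho\le\eta$ and $3\Lambda\h(4\rho)\le\eta/100$. Note that $1/\rho=k^{o(1)}$.

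A \emph{$t$-cell} is a dyadic square $Q$ of side $2^{-t}$ in the space $[0,1)^2$ of lines. For $t'\le t$, let $Q_{t'}$ be the $t'$-cell containing $Q$. Put $Q(x)=sx+b$, where $(s,b)$ is the lower left corner of $Q$, and define the tube
\[
\tau(Q)=\{(x,y):0\le x\le1,\ |y-Q(x)|\le4\cdot2^{-t}\}.
\]
We say that $Q$ \emph{meets} a square if one of its lines does. We use three elementary facts.
\begin{enumerate}
\item[(G1)] If $t\le k$, the tube $\tau(Q)$ contains every square of side $2^{-k}$ in $[0,1)\times\R$ that $Q$ meets.
\item[(G2)] The tubes of two $t$-cells at distance at least $d2^{-t}$, with $d>16$, intersect within a strip of width $32/d$.
\item[(G3)] Prescribing $Q(x)$ and $Q(x')$ up to $O(2^{-t})$, where $x,x'\in[0,1]$ and $|x-x'|\ge\lambda>0$, leaves $O(\lambda^{-2})$ possible $t$-cells.
\end{enumerate}

\begin{proposition}\label{prop:single}
Let $\mu$ be a probability measure carried by a family $\LL$ of at most $2^{1.2k}$ $k$-cells. Assume $\mu(Q)\le2^{k/50-t}$ for every $t$-cell $Q$ with $t\le k$. For each $P\in\LL$, let $\nu_P$ be a measure carried by the squares of side $2^{-k}$ in $[0,1)\times\R$ that $P$ meets, with
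\[
\|\nu_P\|\ge\eta,\qquad\nu_P(I\times\R)\le3\Lambda\h(|I|)\quad\text{for }|I|\ge2^{-k}.
\]
If a finite absolutely continuous measure $\pi$ satisfies $\mu(P)^{1/2}\nu_P\le\pi$ for all $P\in\LL$, then $\|\pi\|\gtrsim\rho^4k^{\theta/2}$.
\end{proposition}

We keep these hypotheses until the proposition is proved. Cells of measure zero are always ignored.

\begin{lemma}\label{lem:cross}
Let $J\le3$, $0=t_0<\dots<t_J\le k$ and $k^{1/3}\le u\le k$. Let $\mu'$ be the restriction of $\mu$ to a subfamily of $\LL$. Suppose that for $1\le j\le J$ each $t_j$-cell $Q$ of positive $\mu'$-measure satisfies:
\begin{enumerate}
\item[(i)] $\mu'(Q)\le k^{-\theta}\mu'(Q_{t_{j-1}})$;
\item[(ii)] the other such $t_j$-cells are at distance at least $2^{u-t_j}$ from $Q$, apart from at most $k^{\theta/4}$ exceptions, which are at distance at least $2^{L-t_j}$.
\end{enumerate}
Then $\|\pi\|\gtrsim\rho^4u^{\theta J/2}\|\mu'\|^{1/2}$.
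\end{lemma}

\begin{proof}
We need the crossing inequality for measures. Let $\mathcal E\subset X\times X$ be a Borel set of edges, each with its first endpoint to the left of its second. Let $e=\pi^{\otimes2}(\mathcal E)$, and let $\chi$ be the $\pi^{\otimes4}$-measure of the pairs of edges whose segments meet. Sample a Poisson process of intensity $\zeta\pi$ on $X$. Its points are almost surely in general position. By Euler's formula, the number of edges is at most three times the number of vertices plus the number of crossings. Taking expectations, $\zeta^2e\le3\zeta\pi(X)+\zeta^4\chi$. With $\zeta=6\pi(X)/e$ this gives
\begin{equation}\label{eq:cross}
e^3\le72\,\pi(X)^2\chi .
\end{equation}

Let $N=\lfloor c\eta u^\theta\rfloor$, with $c$ so small that any $N$ strips of width $2^{-u/2}$ have $\nu_P$-measure at most $\eta/100$. Then $2\le N\le k^\theta$. We prove the following by descending induction on $j$. If $Q$ is a $t_j$-cell and $\nu_P(X)\ge2^{-j}\eta$ for every $P\subset Q$ in the subfamily, then
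\begin{equation}\label{eq:ind}
\pi(X)\ge c_j\rho^2N^{(J-j)/2}\mu'(Q)^{1/2}.
\end{equation}
The case $j=0$ gives the lemma, because $\eta\ge\rho$.

Let $j=J$. The pairs of points of $X$ at horizontal distance at least $\rho$ have $\nu_P^{\otimes2}$-measure $\gtrsim\eta^2$. By (G3), each such pair lies in $\lesssim\rho^{-2}$ tubes $\tau(P)$. Summing over $P$ gives $\pi(X)^2\gtrsim\rho^2\eta^2\mu'(Q)$, which implies \eqref{eq:ind}.

Assume \eqref{eq:ind} for some $j\ge1$, and write its right side as $a\mu'(Q)^{1/2}$. Take a $t_{j-1}$-cell $R$ and a set $X$ as in the statement for $j-1$. For each $t_j$-cell $Q\subset R$, let $X_Q$ be $X\cap\tau(Q)$ with the strips from (G2) for the exceptions in (ii) removed. These strips have $\nu_P$-measure $\lesssim k^{\theta/4}L^{-\theta}=o(\eta)$. So, by the inductive hypothesis, $X_Q$ keeps $\pi$-measure at least $a\mu'(Q)^{1/2}$ after any $N$ further strips of width $2^{-u/2}$ are removed. Sweeping from left to right, we can therefore find strips $V_1,\dots,V_N$, depending on $Q$ and separated by distances $2^{-u/2}$, with
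\[
\pi(X_Q\cap V_i)=m_Q:=a\mu'(Q)^{1/2}/N.
\]
The edges of $Q$ are the pairs in $(X_Q\cap V_i)\times(X_Q\cap V_{i+1})$, for $1\le i<N$. Their segments lie in $\tau(Q)$.

For $Q\neq Q'$, the two tubes intersect within a strip that either is narrower than $2^{-u/2}$ or misses both $X_Q$ and $X_{Q'}$. In both cases $Q$ and $Q'$ have no common edge, and for each of them the edges meeting this strip come from at most three values of $i$. Two edges of the same $Q$ can meet only if their indices differ by at most $1$. Put $W=\sum_Qm_Q^2=a^2\mu'(R)/N^2$. By (i), $m_Q^2\le W/N$. Hence
\[
e=(N-1)W,\qquad\chi\le9W^2+3N\sum_Qm_Q^4\le12W^2.
\]
Now \eqref{eq:cross} gives $\pi(X)^2\gtrsim N^3W=a^2N\mu'(R)$, which completes the induction.
\end{proof}

To find the scales $t_j$ we use the following consequence of standard results in additive combinatorics. Here $jH$ denotes the $j$-fold sumset.

\begin{lemma}\label{lem:add}
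Let $K\ge2$ and $n\ge1$. Suppose $\Gamma\subset\Z^2$ has at least $n/K$ points $(a,b)$, and each of $a$, $b$, $a+b$ takes at most $K\sqrt n$ values on $\Gamma$. Then there are $\Gamma'\subset\Gamma$ and a symmetric set $H\subset\Z$ containing $0$ such that $\Gamma'-\Gamma'\subset H\times H$ and
\[
\#\Gamma'\ge2^{-C\log^7K}n,\qquad\#(jH)\le(8j)^{C\log^6K}K^C\sqrt n\quad(j\ge1).
\]
\end{lemma}

\begin{proof}
Discard the values of $a$ taken fewer than $\sqrt n/(2K^2)$ times. At least half of $\Gamma$ remains. The Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.29]{TV}, with Ruzsa's triangle inequality, gives a set $Y$ of remaining values with $\#Y\ge K^{-C}\sqrt n$ and $\#(Y+Y)\le K^C\#Y$. By Sanders' theorem \cite[Theorem 1.1]{Sa}, $2Y-2Y$ contains a proper symmetric generalized arithmetic progression $M$ of rank $d\le C\log^6K$ and size at least $\#Y/K_1$, where $K_1=2^{C\log^7K}$.

The Pl\"unnecke--Ruzsa inequality gives $\#M\le\#(Y+M)\le K^C\sqrt n$. By Ruzsa's covering lemma, $Y$ is covered by $K_1^C$ translates of $2M$. So at least $K_1^{-C}n$ points of $\Gamma$ have $a$ in one such translate $V$.

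Half of these points have a value of $b$ shared by at least $K_1^{-C}\sqrt n$ of them. For such $b$, the set $V+b$ contains at least $K_1^{-C}\sqrt n$ of the values of $a+b$. A maximal disjoint family of these sets therefore has at most $K_1^C$ members. So these $b$ lie in $K_1^C$ translates of $V-V=4M$. Choose the best translate to define $\Gamma'$, and take $H=8M$. Since $M$ is proper, $\#(jM)\le j^d\#M$.
\end{proof}

For $P\in\LL$ put $f_P(t)=-\log\mu(P_t)$. An interval $[t,t']$ with integer endpoints is a \emph{gap} for $P$ if $f_P(t')-f_P(t)\le1$. The $L$ intervals $[jL,(j+1)L]$, $0\le j<L$, are called \emph{windows}. Let $u_0=\lfloor L/\log^{16}k\rfloor$.

\begin{lemma}\label{lem:gaps}
Assume $\|\pi\|\le k^\theta$. For all $P$ outside a set of $\mu$-measure $o(1)$, at least $L/4$ windows contain a gap of length $2u_0$.
\end{lemma}

\begin{proof}
Call a window \emph{bad} for $P$ if $f_P$ increases on it by at most $1.9L$ and it contains no gap of length $2u_0$. Let $\beta(P)$ be the number of bad windows. Outside a set of measure $2^{-k/10}$ we have $f_P(k)\le1.3k$, and then at most $13L/19$ windows have an increase above $1.9L$. So it suffices to show that $\beta(P)=o(L)$ outside a set of measure $o(1)$.

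Let $R$ be a $jL$-cell and $\mu_R=\mu|_R/\mu(R)$. Its \emph{children} are the $(j+1)L$-cells in it. Whether the window $[jL,(j+1)L]$ is bad for $P\subset R$ depends only on the child containing $P$, so we may speak of bad children. For a child $Q$ and $x\in2^{-L}\Z\cap[0,1)$, let $q_x(Q)$ be the $\mu_R$-measure of the children $Q'$ with $|Q'(x)-Q(x)|\le9\cdot2^{-(j+1)L}$. Put
\[
\xi_x(Q)=\frac{\mu_R(Q)^{1/2}}{q_x(Q)},\qquad\Xi_x(P)=\prod_{j=1}^L\xi_x(P_{jL}).
\]

\emph{Step 1: an upper bound for $\Xi_x$.} Let $p$ be a square of side $2^{-k}$ in the strip $S_x=[x,x+2^{-L})\times\R$. The slopes in $R$ differ by at most $2^{-jL}$. So by (G1), if a child $Q$ meets $p$, then $q_x(Q)$ is at least the total $\mu_R$-measure of the children meeting $p$. Thus the sum of $\mu_R(Q)/q_x(Q)$ over these children is at most $1$. Iterating down the tree, the sum of $\mu(P)^{1/2}\Xi_x(P)$ over the $P$ meeting $p$ is at most $1$. Using $\mu(P)^{1/2}\nu_P(p)\le\pi(p)$ and summing over $p$, we get
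\[
\sum_P\mu(P)\sum_x\Xi_x(P)\nu_P(S_x)\le\|\pi\|\le k^\theta.
\]
So outside a set of measure $o(1)$, we have $\Xi_x(P)\le2^{3L}$ whenever $\nu_P(S_x)\ge2^{-2L}$. The other strips $S_x$ carry mass at most $2^{-L}$ in total, and a strip of width $4\rho$ carries at most $\eta/100$. Hence for each such $P$ there are $\rho$-separated $x_1,x_2,x_3$ with $\Xi_{x_i}(P)\le2^{3L}$.

\emph{Step 2: one window.} Fix $R$ and $\rho$-separated $x_1,x_2,x_3$, and write $\xi_i=\xi_{x_i}$. Let $G$ be the set of bad children on which all three $\xi_i$ are at most $k$. We claim that
\begin{equation}\label{eq:G}
\mu_R(G)\le1/k.
\end{equation}
Suppose not. Bad children have $\mu_R(Q)\ge2^{-1.9L}$. So there are $1\le n\le2^{1.9L}$ and a set $G_1\subset G$ of at least $n/k^2$ children with $\frac1{2n}<\mu_R(Q)\le\frac1n$. Translate and rescale $R$ so that the corners of its children become the integer points $z=(s,b)$ of $[0,2^L)^2$. On $G_1$ we have $q_{x_i}\gtrsim1/(k\sqrt n)$. Hence the values of $sx_i+b$ on $G_1$ lie in $\lesssim k\sqrt n$ unit intervals.

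Relabel so that $x_3=\lambda x_1+(1-\lambda)x_2$ with $\rho\le\lambda\le1-\rho$, and put
\[
\phi(s,b)=\big(\lfloor\lambda(sx_1+b)\rfloor,\lfloor(1-\lambda)(sx_2+b)\rfloor\big).
\]
The sum of the two coordinates is within $2$ of $sx_3+b$. Since $1/\rho=k^{o(1)}$,
\begin{equation}\label{eq:bilip}
|\phi(z)-\phi(z')|\le2|z-z'|+1,\qquad|z-z'|\le\sqrt k\,\big(|\phi(z)-\phi(z')|+1\big).
\end{equation}
So Lemma \ref{lem:add} applies to $\Gamma=\phi(G_1)$ with $K=k^4$. It gives $H$ and a set $G_2=G_1\cap\phi^{-1}(\Gamma')$ with
\begin{equation}\label{eq:G2}
\mu_R(G_2)\ge2^{-C\log^7k}.
\end{equation}

Let $v=\lfloor L/\log^7k\rfloor$. Suppose that $H$ has an element $h_i\in[2^{iv},2^{(i+1)v})$ for each $0\le i<\lfloor L/v\rfloor$. By the greedy algorithm, every point of $[0,2^L]$ is within $2^v$ of a sum $\sum c_ih_i$ with integers $0\le c_i\le4^v$. These sums lie in $(L4^v)H$, so
\[
2^{L-v-1}\le(8L4^v)^{C\log^6k}k^C\sqrt n\le2^{0.95L+o(L)},
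\]
which is false. Hence for some such $i$, no element of $H$ has absolute value in $[2^{iv},2^{(i+1)v})$.

By \eqref{eq:bilip}, two points of $G_2$ at distance at most $2^{(i+1)v-2}$ are then at distance at most $k2^{iv}$. So within each dyadic square $S$ of side $2^{(i+1)v-2}$, the set $G_2$ lies in at most four dyadic squares that are at least $v/2$ generations below $S$. The children in $G_2$ are bad, so the mass of their ancestors at least halves every $2u_0$ generations. Summing over $S$,
\[
\mu_R(G_2)\le4\cdot2^{-\lfloor v/(4u_0)\rfloor}\le2^{-\log^8k}.
\]
This contradicts \eqref{eq:G2} and proves \eqref{eq:G}.

\emph{Step 3: all windows.} Let $\mathbb E$ denote the average over children with respect to $\mu_R$. For $i\ne i'$, (G3) gives
\[
\mathbb E(\xi_i\xi_{i'})^{-1}=\sum_Qq_{x_i}(Q)q_{x_{i'}}(Q)\lesssim\rho^{-2}.
\]
By H\"older's inequality, $Z=(\xi_1\xi_2\xi_3)^{-1/3}$ satisfies $\mathbb EZ^2\lesssim\rho^{-2}$. So \eqref{eq:G} gives $\mathbb E[Z\chi_G]\lesssim\rho^{-1}k^{-1/2}$. Where $\xi_1>k$ we have $k^{1/3}Z\le(\xi_2\xi_3)^{-1/3}$, and similarly for the other indices. Altogether, if $\chi_{\rm bad}$ is the indicator of the bad children,
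\[
\mathbb E\big[Zk^{\chi_{\rm bad}/3}\big]\le C\rho^{-1}.
\]
Iterating down the tree,
\[
\sum_P\mu(P)\big(\Xi_{x_1}\Xi_{x_2}\Xi_{x_3}\big)(P)^{-1/3}k^{\beta(P)/3}\le(C/\rho)^L.
\]
There are at most $2^{3L}$ triples. Outside a set of measure $2^{-L}$, the factor multiplying $\mu(P)$ is therefore at most $2^{4L}(C/\rho)^L$ for all $\rho$-separated triples at once. Using the triple from Step 1, we get $k^{\beta(P)/3}\le2^{7L}(C/\rho)^L$. Thus $\beta(P)\lesssim LA/\log k=o(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
We may assume $\|\pi\|\le k^\theta$. Suppose $[t-u,t]$ is a gap for all members of a subfamily of $\LL$. Then each $(t-u)$-cell contains at most two of their $t$-cells. Keep the better one, and then the best of the four parity classes of $(t-u)$-cells. This retains $1/8$ of the mass and makes distinct $t$-cells $2^{u-t}$-separated. We call this operation \emph{separating at $t$}.

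\emph{Case 1.} Suppose that, for a set of $P$ of measure at least $1/2$, the function $f_P$ increases by at most $(\theta+1)\log k$ on some subinterval of $[k/20,k]$ of length at least $k/100$. Let $U=\lfloor ck\rfloor$, with $c=c(\theta)$ small. Such a subinterval contains an interval $[a,a+U]$, with $a\in U\Z$, on which the increase is at most $\frac\theta4\log k$. One value of $a$ works for a set of measure $\gtrsim1$.

For these $P$, the interval $[t-L,t]$ is a gap for all but $O(L\log k)=o(U)$ integers $t\in[a+U/2,a+U]$. So one $t$ works for a set of measure $\gtrsim1$. Separate at $t$, and keep the best parity class of $a$-cells. Each $a$-cell contains at most $k^{\theta/4}$ of the remaining $t$-cells, and those in different $a$-cells are $2^{U/2-t}$-separated. Thus (ii) of Lemma \ref{lem:cross} holds with $J=1$, $t_1=t$ and $u=U/2$. Condition (i) holds because $t$-cells have measure at most $2^{k/50-k/20}$. The lemma gives $\|\pi\|\gtrsim\rho^4k^{\theta/2}$.

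\emph{Case 2.} Otherwise, by Lemma \ref{lem:gaps}, a set of $P$ of measure at least $1/3$ has two properties. First, $f_P$ increases by more than $(\theta+1)\log k$ on every subinterval as above. Second, at least $L/8$ windows in $[k/10,k]$ contain a gap of length $2u_0$. Each of these windows supplies $u_0$ integers $t$ for which $[t-u_0,t]$ is a gap. Among these integers there are $\gtrsim(u_0L)^3=k^{3-o(1)}$ triples $t_1<t_2<t_3$ with spacing at least $k/100$. So one triple works for a set of measure $k^{-o(1)}$.

Separate at $t_1$, $t_2$ and $t_3$. Then repeatedly delete any $t_1$-cell or $t_2$-cell in which less than a fraction $1/k$ of the $\mu$-measure remains. This costs at most $2/k$. Since $f_P(t_j)-f_P(t_{j-1})\ge(\theta+1)\log k$ for $j=1,2,3$, conditions (i) and (ii) hold with $J=3$ and $u=u_0$. Lemma \ref{lem:cross} gives $\|\pi\|\ge k^{3\theta/4-o(1)}$, which is more than enough.
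\end{proof}

We now return to configurations and restate the proposition in terms of codes.

\begin{corollary}\label{cor:code}
Let $\Omega'\subset\Omega$ have measure at least $2^{-k/100}$, and suppose its lines lie in at most $2^{1.2k}$ $k$-cells. Let $T(s)$ be the set of $s'\in\Omega'$ such that $\ell_{s'}$ and $\ell_s$ lie in the same $k$-cell. From the pairs $(s,B)$ with $s\in\Omega'$ and $r_B\le2^{-k}$ one can remove mass at most $2\eta|\Omega'|$, so that $T$ is a code for the rest with cost at most $2^{CA}k^{-\theta/2}|\Omega'|^{1/2}$.
\end{corollary}

\begin{proof}
Let $\mu$ be the distribution of $\ell_s$ for $s$ uniform in $\Omega'$. For a $k$-cell $P$, let $\bar\nu_P$ be the average of the $\nu_s$ with $s\in\Omega'$ and $\ell_s\in P$, spread uniformly over each square $p$ of side $2^{-k}$. Put $\pi_0=\sum\mu(P)\bar\nu_P$ and $\gamma=2^{CA}k^{-\theta/2}$. Keep the pairs $(s,B)$ for which $\ell_s\in P$, $B\subset p$ and
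\begin{equation}\label{eq:keep}
\mu(P)^{1/2}\bar\nu_P(p)>\pi_0(p)/\gamma .
\end{equation}
For fixed $p$, the sum of $\mu(P)^{1/2}$ over the $P$ satisfying \eqref{eq:keep} is at most $\gamma$. This is the bound on the cost.

Let $\nu_P$ be the restriction of $\bar\nu_P$ to the squares where \eqref{eq:keep} fails. If the removed mass exceeds $2\eta|\Omega'|$, then the $P$ with $\|\nu_P\|\ge\eta$ have $\mu$-measure at least $\eta$. Condition $\mu$ on these cells. A $t$-cell now has measure at most $2^{-t}/(\eta|\Omega'|)\le2^{k/50-t}$. So Proposition \ref{prop:single} applies with $\pi=\pi_0/(\gamma\sqrt\eta)$, and gives $1/(\gamma\sqrt\eta)\gtrsim\rho^4k^{\theta/2}$. This is false if $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Suppose $\HH{h}(E)=0$. Put $k_n=\lfloor1.05^n\rfloor^2$ and fix a large integer $n_0$. Take a configuration from Lemma \ref{lem:conf}, with $\e\le k_{n_0}^{-\theta/2}$ so small that every square belongs to one of the families
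\[
\B_n=\{B\in\B:k_n\le\log(1/r_B)<k_{n+1}\},\qquad n>2n_0.
\]
Let $\e_n=\sum_{B\in\B_n}h(r_B)$. Since $\sum\e_n\le1$, we have $\#\B_n\le2^{0.56k_n}$.

Call $n$ \emph{active} for $s$ if $\nu_s(\bigcup\B_n)\ge n^{-2}$. In that case, by \eqref{eq:frost}, $\ell_s$ meets two squares of $\B_n$ at horizontal distance at least $2^{-Cn^{2/\theta}}=2^{-o(k_n)}$. By (G3), the lines for which $n$ is active lie in at most $2^{1.2k_n}$ $k_n$-cells. The pairs $(s,B)$ with $B\in\B_n$ and $n$ inactive for $s$ have total mass $\lesssim1/n_0$.

For each $s$ define a finite sequence $n_0<n_1<\cdots$. Let $n_1$ be the first active index, and let $n_{j+1}$ be the first active index greater than $n_j+n_{j-1}/2$. Every active index lies in some interval $[n_j,n_j+n_{j-1}/2]$ with $j\ge1$. Consecutive terms differ by at least $n_0/2$, and $n_{j+2}\ge\frac32n_j$. Let $\Omega_m$ be the set of slopes whose sequence contains $m$. Let $\Omega_{m,n}\subset\Omega_m$ be the set of those for which the next term is $n$. Then
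\begin{equation}\label{eq:geom}
\sum_mm^{-\theta/2}|\Omega_m|\lesssim n_0^{-\theta/2}.
\end{equation}
It remains to bound the masses of the sets $\A_{m,n}$ of pairs $(s,B)$ with $s\in\Omega_{m,n}$ and $B\in\B_{n'}$ for some $n'\in[n,n+m/2]$.

Fix $m$. We apply Corollary \ref{cor:code} twice, with $A=\sqrt m$ and $\eta=m^{-\theta/2}$.

First suppose $m>n_0$. If $|\Omega_m|<2^{-k_m/100}$, discard $\Omega_m$. Otherwise, at scale $k_m$, we get a partition of $\Omega_m$ into at most $2^{1.2k_m}$ sets $T$. After mass $2\eta|\Omega_m|$ is removed, it is a code of cost at most $\gamma_m=2^{C\sqrt m}k_m^{-\theta/2}$. For $m=n_0$ use the trivial partition, with $\gamma_m=1$. By the choice of $\e$, in both cases
\begin{equation}\label{eq:gm}
\gamma_m\e\le2^{C\sqrt m}k_m^{-\theta/2}.
\end{equation}

Next fix $n$ with $\Omega_{m,n}\neq\emptyset$; then $k_n\ge1000k_m$. Discard the sets $T\cap\Omega_{m,n}$ of measure less than $2^{-k_n/100}$, whose total measure is at most $2^{-k_n/200}$. Apply the corollary at scale $k_n$ to each of the others. Summed over $T$ and $n$, this removes mass at most $2\eta|\Omega_m|$. On what is left of $\A_{m,n}$, the refined partition is a code of cost at most
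\[
\gamma=\gamma_m2^{C\sqrt m}k_n^{-\theta/2}.
\]

Put $\e_{m,n}=\sum_{n\le n'\le n+m/2}\e_{n'}$. The squares involved have $\log(1/r_B)\lesssim k_nk_m^{1/2}$. So in Proposition \ref{prop:square} we have $\kappa\lesssim k_n^{\theta/2}k_m^{\theta/4}\e_{m,n}$. Take $w=w_{m,n}=|\Omega_{m,n}|+\e_{m,n}/(\e m^2)$. Since $k_m$ grows exponentially, \eqref{eq:gm} gives
\[
\gamma\kappa/w\le m^22^{C\sqrt m}k_m^{-\theta/4}\le k_m^{-\theta/5}.
\]
As $D(r)\lesssim\log^{-\theta}(1/r)$, what is left of $\A_{m,n}$ has mass $\lesssim m^{-\theta}w_{m,n}$. Moreover $\sum_nw_{m,n}\le|\Omega_m|+1/m$.

Adding all contributions and using \eqref{eq:geom},
\[
\frac1\Lambda\le|\Omega|\lesssim\frac1{n_0}+\sum_{m\ge n_0}\big(m^{-\theta/2}|\Omega_m|+m^{-1-\theta}\big)\lesssim n_0^{-1}+n_0^{-\theta/2}.
\]
This is false for large $n_0$.
\end{proof}

\section{Small Furstenberg sets}\label{sec:small}

We finish by showing that the last two sections are sharp. The first example uses the segments of Theorem \ref{thm:kak}, with each pivot held fixed for a long time.

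\begin{theorem}\label{thm:zero}
If \eqref{eq:dini} fails, there is an $F_\h$-set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
By monotonicity, $\sum_j\h(2^{-R^j})=\infty$ for every integer $R\ge2$. Joining long finite stretches with growing $R$, we find integers $0=k_0<k_1<\cdots$ with $k_j/k_{j-1}\to\infty$ and $\sum\h(2^{-k_j})=\infty$. Take $t_j$ from Lemma \ref{lem:sweep} with $\eta_j=\h(2^{-k_j})$. By Theorem \ref{thm:mtp}, the set $X$ of $x\in[0,1]$ with $|x-t_j|\le2^{-k_j}$ for infinitely many $j$ has positive $\HH{\h}$-measure.

Let $E$ be the set of points with $x\in X$ on the lines
\[
y=\sum_{j\ge1}\ \sum_{k_{j-1}<k\le k_j}\omega_k2^{-k}(x-t_j),\qquad\omega\in\{0,1\}^{\mathbb N}.
\]
If $|x-t_j|\le2^{-k_j}$, the terms with $k>k_{j-1}$ contribute at most $2^{1-k_j}$. So the part of $E$ above these $x$ is covered by $\lesssim2^{k_{j-1}}$ sets of diameter $2^{-k_j}$. Since $\sum_j2^{k_{j-1}-\beta k_j}<\infty$ for every $\beta>0$, we get $\dim E=0$.
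\end{proof}

The second example is Wolff's lattice construction \cite{Wo}, as developed in \cite{MR2}. There it required a logarithmic factor for $\h(x)=x^\alpha$. Theorem \ref{thm:mtp} removes that factor and allows every $\h$.

\begin{theorem}\label{thm:upper}
If $\liminf_{x\to0}h(x)/(\sqrt x\,\h(x)^{3/2})=0$, there is an $F_\h$-set $E$ with $\HH{h}(E)=0$.
\end{theorem}

\begin{proof}
Since $\sqrt2$ is badly approximable, its first $n$ multiples leave gaps of length at most $C_1/n$ modulo $1$. So for large $n$, every number in $[0,1]$ equals $u+\sqrt2v+e$ with $u,v\in\frac1n\Z\cap[-2,2]$ and $0\le e\le C_1/n^2$.

Let $1=\delta_0>\delta_1>\cdots$ decrease rapidly, and put $n_j=\lceil(C_1\delta_{j-1}/\delta_j)^{1/2}\rceil$. Then every slope in $[0,1]$ occurs among the lines
\[
y=\sum_{j\ge1}\delta_{j-1}\big((u_j+\sqrt2v_j)x+v_j\big),\qquad u_j,v_j\in\tfrac1{n_j}\Z\cap[-2,2].
\]
Put $\psi(t)=1/(t-\sqrt2)$, which is bi-Lipschitz on $[3,4]$, and $N_j=j\h(\delta_j)^{-1/2}$. Let $X_j\subset[3,4]$ consist of the points within $\delta_j$ of a fraction $p/q\in[3,4]$ with $q\le N_j$. Let $X=\limsup X_j$, and let $E$ be the set of points on our lines with $x\in\psi(X)$.

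By Dirichlet's theorem, each $t\in[3,4]$ satisfies $|t-p/q|\le1/(qN_j)$ for some $q\le N_j$. Outside a set of measure $\lesssim j^{-2}$ we have $q\ge N_j/j^2$, and then $|t-p/q|\le\h(\delta_j)$. The Borel--Cantelli lemma and Theorem \ref{thm:mtp} give $\HH{\h}(X)>0$.

At $x=\psi(p/q)$, the $j$-th term of the series equals $\delta_{j-1}x(u_j+\frac pqv_j)$, which takes $\lesssim n_jq$ values. The later terms contribute $O(\delta_j)$. The number $M_j$ of choices for the earlier terms depends only on $\delta_1,\dots,\delta_{j-1}$. So the part of $E$ above $\psi(X_j)$ is covered by $\lesssim M_jn_jN_j^3$ sets of diameter $\delta_j$, and
\[
M_jn_jN_j^3h(\delta_j)\lesssim M_jj^3\frac{h(\delta_j)}{\sqrt{\delta_j}\,\h(\delta_j)^{3/2}}.
\]
Choose each $\delta_j$ so that the right side is at most $2^{-j}$. Then $\HH{h}(E)=0$.
\end{proof}

With Theorem \ref{thm:log}, this proves (C). We also obtain the dimension for every class $F_\h$.

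\begin{corollary}\label{cor:dim}
Let $\alpha=\liminf_{x\to0}\log\h(x)/\log x$. Then
\[
\inf\{\dim E:E\text{ is an $F_\h$-set}\}=
\begin{cases}
\dfrac{1+3\alpha}2&\text{if \eqref{eq:dini} holds},\\[1ex]
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
The second case is Theorem \ref{thm:zero}. In the first, the upper bound is Theorem \ref{thm:upper} with $h(x)=x^\beta$ and $\beta>\frac{1+3\alpha}2$. The lower bound is Theorem \ref{thm:sqrt} if $\alpha=0$. If $\alpha>0$, every $F_\h$-set is an $F_\alpha$-set, and \eqref{eq:RW} applies.
\end{proof}

For example, for $\h(x)=(\log\log\frac1x)^{-\theta}$ the infimum is $\frac12$ when $\theta>1$ and $0$ when $\theta\le1$.

\begin{remark}
Positivity for $\h^{3/2}\sqrt{\cdot}$ cannot hold for all $\h$. It fails when \eqref{eq:dini} does, by Theorem \ref{thm:zero}, and when $\h(x)=x$, by Theorem \ref{thm:kak}. We do not know whether it holds for $\h(x)=x^\alpha$ with $0<\alpha<1$. The proof of Lemma \ref{lem:gaps} needs $\log\|\pi\|$ to be small compared with $k$, and in that case it is proportional to $k$.
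\end{remark}

\begin{thebibliography}{OSW}

\bibitem[BV]{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006), 971--992.

\bibitem[Bo]{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem[Ca]{Ca} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, 1967.

\bibitem[CYZ]{CYZ} X. Chen, L. Yan and Y. Zhong, \emph{On the generalized Hausdorff dimension of Besicovitch sets}, arXiv:2304.03633.

\bibitem[FGR]{FGR} Y. Fu, S. Gan and K. Ren, \emph{An incidence estimate and a Furstenberg type estimate for tubes in $\R^2$}, arXiv:2107.11937.

\bibitem[Ho]{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

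\bibitem[Ke]{Ke} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem[LS]{LS} N. Lutz and D. M. Stull, \emph{Bounding the dimension of points on a line}, Inform. and Comput. \textbf{275} (2020), 104601.

\bibitem[MR1]{MR1} U. Molter and E. Rela, \emph{Improving dimension estimates for Furstenberg-type sets}, arXiv:0904.2710.

\bibitem[MR2]{MR2} U. Molter and E. Rela, \emph{Small Furstenberg sets}, arXiv:1006.4862.

\bibitem[OS]{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem[OSW]{OSW} T. Orponen, P. Shmerkin and H. Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. \textbf{34} (2024), 164--201.

\bibitem[Re]{Re} E. Rela, \emph{Refined size estimates for Furstenberg sets via Hausdorff measures: a survey of some recent results}, arXiv:1305.3752.

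\bibitem[RW]{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem[Sa]{Sa} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem[Saw]{Saw} E. Sawyer, \emph{Families of plane curves having translates in a set of measure zero}, Mathematika \textbf{34} (1987), 69--76.

\bibitem[Sz]{Sz} L. A. Sz\'ekely, \emph{Crossing numbers and hard Erd\H{o}s problems in discrete geometry}, Combin. Probab. Comput. \textbf{6} (1997), 353--358.

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem[Wo]{Wo} T. Wolff, \emph{Recent work connected with the Kakeya problem}, Prospects in Mathematics (Princeton, 1996), Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
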